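\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Schrijver Number Quasi-Tensorization and\\ Multicolor Ramsey Bounds via Sign Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Narang and Tang. Both rest on one elementary lemma about random variables with nonnegative mixed moments, proved by flipping the sign of one variable in an explicit product of linear factors.

The first theorem is the quasi-tensorization of the Schrijver number: if $r\ge2$ and $\vartheta'(G_i)\ge2$ for all $i$, then
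$\vartheta'(G_1\boxtimes\cdots\boxtimes G_r)\le\prod_i\vartheta'(G_i)^{C\log_2 r\log_2\vartheta'(G_i)}$.
We obtain $C=28$ by applying the lemma to an optimal primal solution. No compressor or quadrature estimate is needed.

The second theorem is an exponential improvement for multicolor Ramsey numbers. We prove it in the stronger form $R_r(k)\le\exp(-\Omega(k/(r^2\log^6(2r))))\,r^{rk}$, for $k$ at least a polynomial in $r$. A single extremal choice takes the place of the book algorithm.
\end{abstract}

\section{Introduction}

A positive semidefinite certificate can show that a family whose members are pairwise far apart must be small. Suppose now that there are $r$ notions of being far apart, each with its own certificate, and that each pair is only promised to satisfy one of them. Narang and Tang~\cite{NT} developed a method for combining the certificates under such an OR constraint, and derived two main theorems from it. We give a simpler proof of each.

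Their guiding example is geometric. A family of $r$-tuples of unit vectors in $\R^n$ is \emph{$r$-way acute-free} if any two of its members have nonpositive inner product in at least one of the $r$ positions. Write $M_r(n)$ for the largest size of such a family. Rankin~\cite{Rankin} showed that $M_1(n)=2n$, and taking products gives $M_r(n)\ge(2n)^r$.

Upper bounds on $M_r(n)$ are a question about independent sets in strong products. The \emph{strong product} $G_1\boxtimes\cdots\boxtimes G_r$ has vertex set $V(G_1)\times\cdots\times V(G_r)$. Two distinct vertices $u,v$ are nonadjacent in it exactly when, for some $i$, the vertices $u_i,v_i$ are distinct and nonadjacent in $G_i$. The Lov\'asz number~\cite{Lovasz} is multiplicative under this product, but it can be exponential in $n$ for the graphs that arise here (see~\cite{NT}). The \emph{Schrijver number}~\cite{Schrijver} of a graph $G=(V,E)$ is the sharper upper bound on the independence number given by
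\begin{equation}\label{eq:primal}
\vartheta'(G)=\max\Big\{\sum_{u,v\in V}X_{uv}\ :\ X\succeq0,\ \operatorname{Tr}X=1,\ X_{uv}\ge0\ \ \forall u,v,\ \ X_{uv}=0\ \ \forall uv\in E\Big\}.
\end{equation}
It is not multiplicative. The first main theorem of~\cite{NT} bounds how badly multiplicativity can fail, and we prove it with explicit constants.

\begin{theorem}\label{thm:schrijver}
Let $r\ge2$, let $G_1,\dots,G_r$ be graphs, and let $\ell_1,\dots,\ell_r$ be positive integers with $\vartheta'(G_i)\le2^{\ell_i}$. Then
\[
\vartheta'(G_1\boxtimes\cdots\boxtimes G_r)\le 2\,(18r)^{\ell_1^2+\cdots+\ell_r^2}.
\]
In particular, if $\vartheta'(G_i)\ge2$ for every $i$, then
\[
\vartheta'(G_1\boxtimes\cdots\boxtimes G_r)\le\prod_{i=1}^r\vartheta'(G_i)^{28\log_2r\,\log_2\vartheta'(G_i)}.
\]
\end{theorem}

As in~\cite{NT}, a quasipolynomial bound for acute-free families follows. Let $G_n$ be the graph on $\{\pm1\}^n$ in which distinct vectors are adjacent when their inner product is positive.

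\begin{corollary}\label{cor:acute}
For $n,r\ge2$, both $M_r(n)$ and $\vartheta'(G_n^{\boxtimes r})$ are at most $2(18r)^{r\lceil\log_2(2n)\rceil^2}$.
\end{corollary}

The second application concerns $R_r(k)$, the least $n$ for which every $r$-coloring of the edges of $K_n$ has a monochromatic $K_k$. Erd\H{o}s and Szekeres~\cite{ES} proved $R_r(k)\le r^{rk}$. This was improved exponentially for $r=2$ by Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS}, and for every $r$ by Balister et al.~\cite{BBC}. The second main theorem of~\cite{NT} saves a factor $\exp(ck/(r^9\log^6(2r)))$ when $k\ge C_0r^{14}\log^{12}(2r)$. It is contained in the following statement.

\begin{theorem}\label{thm:ramsey}
There are absolute constants $c,C_0>0$ such that
\[
R_r(k)\le\exp\Big(-\frac{ck}{r^2\log^6(2r)}\Big)\,r^{rk}
\qquad\text{whenever } r\ge2\text{ and }k\ge C_0r^3\log^9(2r).
\]
\end{theorem}

Larger savings are already known: Jo~\cite{Jo} has $k/(r\log^2(2r))$ in the exponent, and Yang and Mao~\cite{YM} have $k/\log^2(2r)$. Like~\cite{NT}, these papers run versions of the book algorithm of~\cite{BBC}. The interest of Theorem~\ref{thm:ramsey} lies in its proof, which is short and assumes no result from Ramsey theory.

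\subsection{The OR Lemma and Outlines of the Proofs}

All random variables below take finitely many values. We say that $Z_1,\dots,Z_r$ have \emph{nonnegative moments} if $\E[Z_1^{a_1}\cdots Z_r^{a_r}]\ge0$ for all integers $a_1,\dots,a_r\ge0$. Our only tool says that the event ``$Z_i\le-1$ for some $i$'' must then fail with noticeable probability.

\begin{lemma}[OR lemma]\label{lem:or}
Let $Z_1,\dots,Z_r$ have nonnegative moments, let $\ell_1,\dots,\ell_r$ be positive integers, and put $D=2(18r)^{\ell_1^2+\cdots+\ell_r^2}$.
\begin{enumerate}
\item[(a)] If $|Z_i|\le2^{\ell_i}$ for all $i$, then $\Pr[Z_i>-1\text{ for all }i]\ge1/D$.
\item[(b)] In general, $\Pr[Z_i>-1\text{ for all }i]\ge1/D-\sum_i\E|Z_i/2^{\ell_i}|^q$ for every $q\ge\log D$.
\end{enumerate}
\end{lemma}

The idea is as follows. If $F$ is a polynomial with nonnegative coefficients, then flipping the sign of $Z_j$ cannot increase $\E F(Z)$. We write down such an $F$, nonnegative everywhere, whose value grows by a factor of at least $2r$ under this flip whenever $-2^{\ell_j}\le Z_j\le-1$. Each of these $r$ events therefore carries at most a $1/(2r)$ share of $\E F(Z)$, and half of the expectation must come from elsewhere.

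The ingredients have precedents. Moment positivity is the basis of the geometric lemma of~\cite{BBC}. The sign-flip inequality, summed over $j$, says that $\sum_j(f(z_j)-f(-z_j))\prod_{i\ne j}f(z_i)$ has nonnegative expectation. Yang and Mao~\cite{YM} use a test function of exactly this form, with $f$ an entire function built from a roots-of-unity filter. We take $f$ to be a power of a dyadic version of Newman's product~\cite{Newman}, which Beigel, Reingold and Spielman~\cite{BRS} used to combine threshold conditions. With this choice, the estimates on $f$ take one line each.

\paragraph{Schrijver Quasi-Tensorization.}
The proof in~\cite{NT}, the only earlier one we know, constructs a dual certificate for the product graph. It approximates $1/\sqrt x$ by sinc quadrature, turns the approximant into a compressor, composes with a robust OR polynomial, and clears denominators. We work instead with an optimal \emph{primal} solution for the product. After scaling, it is a probability distribution on pairs of vertices whose diagonal has mass $1/\vartheta'$. Lemma~\ref{lem:or}(a) bounds this mass from below.

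\paragraph{Multicolor Ramsey.}
We keep from~\cite{BBC} the use of sets $X,Y_1,\dots,Y_r$, of minimum degrees from $X$ to $Y_i$, and of inner products of centered neighborhoods. Rather than updating these sets step by step, we choose them once, to maximize a potential. Maximality bounds the upper tails of the inner products, and Lemma~\ref{lem:or}(b) then produces sets of larger potential. There are no spines, step counts or density histories to track.

The potential is a high power of an excess degree. It is modeled on the quantity with which Gupta, Ndiaye, Norin and Wei~\cite{GNNW} replaced the two-color book algorithm by an induction; a two-color potential is also maximized in~\cite{Weights}. Induction over all clique sizes at once appears in~\cite{GNNW,Jo}. The use of an odd moment to control a negative part by a positive part is familiar from Kelley and Meka~\cite{KM}.

\subsection{Organization of the Paper}

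Section~\ref{sec:schrijver} proves Theorem~\ref{thm:schrijver}, Corollary~\ref{cor:acute} and Lemma~\ref{lem:or}. Section~\ref{sec:ramsey} proves Theorem~\ref{thm:ramsey}.

\paragraph{Notation.}
We write $[r]=\{1,\dots,r\}$ and $z_+=\max\{z,0\}$, and $\log$ is the natural logarithm. Graphs are finite. A kernel on a finite set $V$ is a symmetric matrix indexed by $V$, and PSD stands for positive semidefinite.

\section{Schrijver Number Quasi-Tensorization}\label{sec:schrijver}

We use two standard facts. The first is the dual form of~\eqref{eq:primal}.

\begin{fact}[\cite{Schrijver}]\label{fact:dual}
The number $\vartheta'(G)$ is the least $\lambda$ for which there is a PSD kernel $A$ on $V(G)$ with $A(v,v)=\lambda-1$ for all $v$, and $A(u,v)\le-1$ for all distinct nonadjacent $u,v$.
\end{fact}

\begin{fact}\label{fact:moments}
Let $A_1,\dots,A_r$ be PSD kernels on $V$, and let $(u,v)$ be a random pair whose distribution, viewed as a $V\times V$ matrix, is PSD. Then the variables $Z_i=A_i(u,v)$ have nonnegative moments.
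\end{fact}

Indeed, the entrywise product $\prod_iA_i(u,v)^{a_i}$ is a PSD kernel by the Schur product theorem. Its expectation is the trace inner product of two PSD matrices, which is nonnegative.

\begin{proof}[Proof of Theorem~\ref{thm:schrijver}]
Let $G=G_1\boxtimes\cdots\boxtimes G_r$ and let $X$ be optimal in~\eqref{eq:primal} for $G$. Draw a pair $(u,v)$ with probability $X_{uv}/\vartheta'(G)$. Let $A_i$ be an optimal kernel for $G_i$ in Fact~\ref{fact:dual}, and put $Z_i=A_i(u_i,v_i)$. These variables have nonnegative moments by Fact~\ref{fact:moments}. Since $A_i$ is PSD, $|Z_i|\le\vartheta'(G_i)-1\le2^{\ell_i}$.

If the sampled vertices $u,v$ are distinct, they are nonadjacent in $G$, because $X$ vanishes on edges. Then $u_i,v_i$ are distinct and nonadjacent for some $i$, so $Z_i\le-1$. Lemma~\ref{lem:or}(a) now gives
\[
\frac1{\vartheta'(G)}=\Pr[u=v]\ \ge\ \Pr[Z_i>-1\text{ for all }i]\ \ge\ \frac1{2(18r)^{\ell_1^2+\cdots+\ell_r^2}},
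\]
which is the first claim. For the second, take $\ell_i=\lceil\log_2\vartheta'(G_i)\rceil\le2\log_2\vartheta'(G_i)$. As $36r\le r^7$, the bound is at most $\prod_ir^{7\ell_i^2}\le\prod_i\vartheta'(G_i)^{28\log_2r\log_2\vartheta'(G_i)}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:acute}}

Take a finite set of unit vectors in $\R^n$ and join two of them when their inner product is positive. The classical kernel~\cite{DGS}
\[
A(x,y)=n\ip xy+n\ip xy^2-1=n\ip xy+n\ip{xx^\top-I/n}{yy^\top-I/n}
\]
is PSD, equals $2n-1$ on the diagonal, and is at most $-1$ when $\ip xy\le0$. By Fact~\ref{fact:dual}, every graph of this kind has $\vartheta'\le2n$. After rescaling, $G_n$ is such a graph. An $r$-way acute-free family is an independent set in a strong product of $r$ such graphs, one on the vectors used in each position. Both bounds follow from Theorem~\ref{thm:schrijver} with $\ell_i=\lceil\log_2(2n)\rceil$. \qed

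\subsection{Proof of Lemma~\ref{lem:or}}

Choose the integer $m$ with $2r\le9^m<18r$, and define
\[
f_\ell(x)=\prod_{k=0}^{\ell-1}\Big(1+\frac x{2^k}\Big)^{2m},
\qquad
F(z_1,\dots,z_r)=\prod_{i=1}^rf_{\ell_i}(z_i).
\]
These polynomials have nonnegative coefficients, have constant term $1$, and are nonnegative at every real point. Moreover,
\begin{equation}\label{eq:newman}
f_\ell(2^\ell)\le(18r)^{\ell^2}
\qquad\text{and}\qquad
f_\ell(-x)\le\frac{f_\ell(x)}{2r}\quad\text{for }1\le x\le2^\ell.
\end{equation}
The first bound holds because $(1+2^\ell)^{2m\ell}\le9^{m\ell^2}$. For the second, the ratio $|1-x/2^k|/(1+x/2^k)$ is at most $1$ for every $k$, and at most $1/3$ for a $k$ with $2^k\le x\le2^{k+1}$.

Let $Z^{(j)}$ be the vector $Z=(Z_1,\dots,Z_r)$ with the sign of $Z_j$ flipped. Each monomial of $F(Z)$ has nonnegative expectation, and the flip multiplies it by $\pm1$. Hence
\[
\E F(Z)\ge1\qquad\text{and}\qquad\E F(Z^{(j)})\le\E F(Z).
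\]
On the event $B_j=\{-2^{\ell_j}\le Z_j\le-1\}$ we have $F(Z)\le F(Z^{(j)})/(2r)$ by~\eqref{eq:newman}. Since $F\ge0$, it follows that $\E[F(Z)\one_{B_j}]\le\E F(Z)/(2r)$. With $B=B_1\cup\cdots\cup B_r$, we get
\begin{equation}\label{eq:half}
\E[F(Z)\one_{B^c}]\ge\tfrac12\,\E F(Z)\ge\tfrac12.
\end{equation}

Under the hypothesis of (a), $B^c$ is the event that all $Z_i>-1$, and $F(Z)\le F(2^{\ell_1},\dots,2^{\ell_r})\le D/2$. So~\eqref{eq:half} proves (a).

For (b), let $M=\max_i|Z_i|/2^{\ell_i}$. On $B^c\cap\{M\le1\}$, we again have all $Z_i>-1$ and $F(Z)\le D/2$. Also $\deg F=2m\sum_i\ell_i\le\log D\le q$, because $e^{2m}\le9^m<18r$. So on $\{M>1\}$ we have
\[
F(Z)\le\frac D2\,M^q\le\frac D2\sum_i|Z_i/2^{\ell_i}|^q .
\]
Substituting these two bounds in~\eqref{eq:half} proves (b). \qed

\section{Multicolor Ramsey Bounds}\label{sec:ramsey}

Fix $r\ge2$, and consider $r$-colorings of the edges of a complete graph with vertex set $V$. Let $N_i(x)$ be the set of vertices joined to $x$ in color $i$. For $S\subseteq V$, let $\omega_i(S)$ be the largest size of a color-$i$ clique in $S$, and put $\omega(S)=\sum_i\omega_i(S)$. Note that
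\begin{equation}\label{eq:drop}
\omega_i(S\cap N_i(x))\le\omega_i(S)-1\qquad\text{for }x\in S.
\end{equation}
We need the Erd\H{o}s--Szekeres bound in its usual weighted form.

\begin{lemma}\label{lem:es}
If $z_1,\dots,z_r>0$ have sum $1$, then $|S|+1\le\prod_jz_j^{-\omega_j(S)}$ for every $S\subseteq V$.
\end{lemma}

\begin{proof}
This is clear for $S=\emptyset$. Otherwise call the product $P$ and pick $x\in S$. By induction and~\eqref{eq:drop}, $|S|+1\le\sum_j(|S\cap N_j(x)|+1)\le\sum_jz_jP=P$.
\end{proof}

Equal weights give $|V|\le r^{\omega(V)}$, and our aim is to lower the base $r$. Set
\[
\ell=30\lceil\log_2r\rceil,\qquad L=r\ell^3,\qquad\theta=\frac1{50L},\qquad w=100L^2 .
\]
Then $\theta w=2L$ and $\theta^2w=1/25$. Since $\ell\ge30$ and $r\le2^{\ell/30}$, we also have
\begin{equation}\label{eq:params}
2(18r)^{r\ell^2}\le e^L,\qquad 4r/\theta=200r^2\ell^3\le2^\ell,\qquad 200rL\le e^L.
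\end{equation}

\begin{proposition}\label{prop:main}
Let $\rho=r/(1+\theta^2/r)$. Every $r$-coloring satisfies $|V|\le e^{2L}\rho^{\omega(V)}$.
\end{proposition}

\begin{proof}
Take a counterexample with $n=|V|$ minimal, and write $\omega=\omega(V)$. Put
\[
p=\frac{1-\theta}r,\qquad\tau=\frac{1-3\theta}r,\qquad
\Delta_i(X,Y)=\min_{y\in X}\big(|N_i(y)\cap Y|-p|Y|\big).
\]
A \emph{configuration} is a tuple $(X,Y_1,\dots,Y_r)$ of subsets of $V$, not necessarily disjoint, with $X\ne\emptyset$ and $\Delta_i(X,Y_i)>0$ for all $i$. Its \emph{potential} is
\[
\Psi=|X|\prod_{i=1}^r\Big(\Delta_i(X,Y_i)\,\tau^{\omega_i(X\cup Y_i)}\Big)^w .
\]

\medskip\noindent\emph{Step 1: some configuration has large potential.}
By minimality and~\eqref{eq:drop}, $|N_j(y)|\le e^{2L}\rho^{\omega-1}<n/\rho$ for every vertex $y$ and color $j$. Therefore, for every $y$ and $i$,
\[
|N_i(y)|-pn\ \ge\ n-1-\frac{(r-1)n}\rho-pn\ \ge\ \frac{\theta-\theta^2}r\,n-1\ \ge\ e^{-2L}n\ >\ \rho^\omega .
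\]
The third inequality uses $n>e^{2L}$ and $(\theta-\theta^2)/r\ge1/(100rL)\ge2e^{-2L}$. So $(V,V,\dots,V)$ is a configuration, with potential at least $n(\rho^r\tau)^{w\omega}$.

From now on, let $(X,Y_1,\dots,Y_r)$ be a configuration of maximum potential, and write $\Delta_i=\Delta_i(X,Y_i)$.

\medskip\noindent\emph{Step 2: the set $X$ is large.}
Apply Lemma~\ref{lem:es} to $Y_i$, with weight $\tau$ on color $i$, weight $(1+3\theta)/r$ on color $i+1$ (modulo $r$), and weight $1/r$ on the other colors. As $\omega_j(Y_i)\le\omega_j(V)$, we obtain
\[
\Delta_i\,\tau^{\omega_i(X\cup Y_i)}\le|Y_i|\,\tau^{\omega_i(Y_i)}\le r^{\omega-\omega_i(V)}(1+3\theta)^{-\omega_{i+1}(V)}.
\]
Multiplying over $i$ shows that $\Psi\le|X|\,(r^{r-1}/(1+3\theta))^{w\omega}$. Comparing with Step 1,
\[
|X|\ \ge\ n\Big(\frac{1-9\theta^2}{(1+\theta^2/r)^r}\Big)^{w\omega}\ \ge\ n(1-10\theta^2)^{w\omega}\ \ge\ n\Big(\frac35\Big)^\omega\ \ge\ n\rho^{-\omega}\ >\ e^{2L},
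\]
where we used $(1-10\theta^2)^w\ge1-10\theta^2w=3/5$ and $\rho\ge5/3$.

\medskip\noindent\emph{Step 3: what maximality forbids.}
Define PSD kernels on $X$ by
\[
A_i(x,y)=\frac r{\theta\Delta_i}\sum_{v\in Y_i}\big(\one_{N_i(x)}(v)-p\big)\big(\one_{N_i(y)}(v)-p\big).
\]
Fix $x\in X$ and $i\in[r]$, and let $Y_i'=Y_i\cap N_i(x)$. Expanding the sum gives, for every $y\in X$,
\[
|N_i(y)\cap Y_i'|-p|Y_i'|=\frac{\theta\Delta_i}rA_i(x,y)+p\big(|N_i(y)\cap Y_i|-p|Y_i|\big)\ge\frac{1-\theta+\theta A_i(x,y)}r\,\Delta_i .
\]
Let $u\ge-1$, and let $X'$ be a nonempty subset of $\{y\in X:A_i(x,y)\ge u\}$. Replace $X$ by $X'$ and $Y_i$ by $Y_i'$. No $\Delta_j$ with $j\ne i$ decreases, and no clique number increases. So the result is a configuration, and its potential is at least
\begin{equation}\label{eq:move}
\Psi\cdot\frac{|X'|}{|X|}\Big(\frac{1-\theta+\theta u}r\Big)^w .
\end{equation}
If moreover $X'\subseteq N_i(x)$, then~\eqref{eq:drop} improves this bound by a factor $\tau^{-w}$. The new potential cannot exceed $\Psi$. Using~\eqref{eq:move} with $u>0$, and its improved form with $u=-1$, we conclude that for all $x\in X$ and $i\in[r]$,
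\begin{align}
|\{y\in X:A_i(x,y)\ge u\}|&\le\Big(\frac r{\theta u}\Big)^w|X|\qquad\text{for all }u>0,\label{eq:tail}\\
|\{y\in X\cap N_i(x):A_i(x,y)\ge-1\}|&\le\Big(\frac{1-3\theta}{1-2\theta}\Big)^w|X|\le e^{-\theta w}|X|=e^{-2L}|X|.\label{eq:few}
\end{align}

\medskip\noindent\emph{Step 4: the contradiction.}
Let $x,y$ be independent and uniform in $X$. The variables $Z_i=A_i(x,y)$ have nonnegative moments by Fact~\ref{fact:moments}. Either $x=y$, or the edge $xy$ has one of the $r$ colors. So Step 2 and~\eqref{eq:few} give
\begin{equation}\label{eq:upper}
\Pr[Z_i>-1\text{ for all }i]\le(r+1)e^{-2L}.
\end{equation}
Now put $a=r/\theta$ and $q=2L+1\le w/2$. Since $q$ is odd and $\E Z_i^q\ge0$, the tail bound~\eqref{eq:tail} yields
\[
\E|Z_i|^q\le2\,\E(Z_i)_+^q\le2\Big(a^q+\int_a^\infty qu^{q-1}(a/u)^w\,du\Big)=\frac{2w}{w-q}\,a^q\le4a^q .
\]
By~\eqref{eq:params} we have $4a\le2^\ell$, so $\E|Z_i/2^\ell|^q\le4^{1-q}\le e^{-2L}$. Apply Lemma~\ref{lem:or}(b) with every $\ell_i=\ell$, noting that $\log D\le L\le q$. It gives
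\[
\Pr[Z_i>-1\text{ for all }i]\ge e^{-L}-re^{-2L}.
\]
Since $e^L>2r+1$, this contradicts~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
A coloring with no monochromatic $K_k$ has $\omega(V)\le r(k-1)$. By Proposition~\ref{prop:main} and $(1+\theta^2/r)^r\ge1+\theta^2\ge e^{\theta^2/2}$,
\[
R_r(k)\le e^{2L}\rho^{r(k-1)}+1\le e^{2L}\rho^{rk}\le\exp\Big(2L-\frac k{5000L^2}\Big)r^{rk}.
\]
For $k\ge2\cdot10^4L^3$, this is at most $\exp(-k/(10^4L^2))\,r^{rk}$. The theorem follows because $L=O(r\log^3(2r))$.
\end{proof}

\section{Conclusion}

Both theorems come from Lemma~\ref{lem:or}, applied to a PSD distribution on pairs. For the Schrijver number, the distribution is an optimal primal solution. For Ramsey numbers, it is the uniform distribution on pairs from the set $X$ of an extremal configuration.

Theorem~\ref{thm:schrijver} has the same order of growth as the bound in~\cite{NT}. It does not settle the question, asked there, of whether the exponent can be made to depend on $r$ alone. It would also be interesting to know whether a potential as simple as $\Psi$ can recover the stronger Ramsey bounds of~\cite{Jo,YM}.

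\end{document}
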